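\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Observation}[Theorem]{Observation}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\bb}{\mathfrak b}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\covE}{\mathrm{cov}(\mathcal E)}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title{The bounding number and a problem of Rolewicz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming $\bb=\omega_1$, we construct a non-metrizable compact space $K$ such that $C(K)$ has no uncountable semi-biorthogonal sequence, and hence no support set. In particular $CH$ implies a negative answer to Rolewicz's problem, which settles a question of D\v zamonja and Juh\'asz. The space $K$ is hereditarily separable and hereditarily Lindel\"of, maps at most 2-to-1 onto the Cantor set, and carries only separable Radon measures.

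Under the P-ideal dichotomy the hypothesis is also necessary: a nonseparable $C(K)$ without support sets exists if and only if $\bb=\omega_1$. This follows from a theorem on bidiscrete systems in sequentially compact spaces, which has consequences for general Banach spaces as well.
\end{abstract}

\section{Introduction}\label{intro}

Topological spaces are assumed to be Hausdorff and Banach spaces to be real. Subsets of a dual space carry the weak$^*$ topology. We abbreviate hereditarily separable and hereditarily Lindel\"of to HS and HL.

A non-empty closed convex subset $C$ of a Banach space $X$ is a \emph{support set} if for each $x\in C$ some $\varphi\in X^*$ is non-constant on $C$ and attains its minimum over $C$ at $x$. Rolewicz \cite{Ro} showed that support sets are never separable and asked whether every nonseparable Banach space has one. Following D\v zamonja and Juh\'asz \cite{DJ}, we call a counterexample a \emph{Rolewicz space}. They asked whether $CH$ implies that there is one; see also \cite[\S6]{Ksurvey}.

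In \S\ref{construction} we answer this positively, with a space of the form $C(K)$. Instead of $CH$, Theorem \ref{main} needs only $\bb=\omega_1$, that is, a subset of $\omega^\omega$ of size $\omega_1$ which is unbounded under eventual dominance. In \S\ref{bidiscrete} we prove a converse. By Theorem \ref{equivalence}, under the P-ideal dichotomy (PID) the existence of a Rolewicz space of the form $C(K)$ is equivalent to $\bb=\omega_1$.

We first describe the earlier work, leaving the technical preliminaries to \S\ref{background}. By a theorem of Borwein and Vanderwerff \cite{BV}, a Banach space has a support set exactly when it has an uncountable semi-biorthogonal sequence, in the following sense.

\begin{Definition}\label{semi}
Let $\varepsilon\ge0$. A sequence $\langle(x_\alpha,\varphi_\alpha):\alpha<\omega_1\rangle$ in $X\times X^*$ is \emph{$\varepsilon$-semi-biorthogonal} if
\begin{itemize}
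\item $\varphi_\alpha(x_\alpha)=1$,
\item $\varphi_\alpha(x_\beta)=0$ for $\beta<\alpha$,
\item $\varphi_\alpha(x_\beta)\ge-\varepsilon$ for $\beta>\alpha$.
\end{itemize}
For $\varepsilon=0$ we say \emph{semi-biorthogonal}. If only the first two conditions are imposed, the sequence is \emph{triangular}. A triangular sequence with $\varphi_\alpha(x_\beta)=0$ for all $\alpha\ne\beta$ is a \emph{biorthogonal system}.
\end{Definition}

Kunen under $CH$, and Todor\v cevi\'c \cite{Tpart} under $\bb=\omega_1$, constructed non-metrizable compact spaces $K$ for which $C(K)$ has no uncountable biorthogonal system. These $K$ are scattered, hence not HL, and so their function spaces do have support sets. Rolewicz spaces were obtained by forcing, by Koszmider \cite{Kosz} and independently by Todor\v cevi\'c, who used a space from \cite{BGT}; see \cite{LT}. The construction schemes of \cite{Tscheme} allow amalgamation arguments of this type to be run under $\diamondsuit$. From $CH$, D\v zamonja and Juh\'asz \cite{DJ} built a compact space with the first five properties listed in Theorem \ref{main}. Their theorem restricts the form of those semi-biorthogonal sequences whose functionals are differences of two Dirac measures, but it does not exclude such sequences.

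In the other direction, Todor\v cevi\'c \cite{TMM} showed that PID together with $MA_{\omega_1}$ gives an uncountable biorthogonal system in every nonseparable Banach space. Problem 16 of \cite{DLT} asks whether $\bb>\omega_1$ can replace $MA_{\omega_1}$, and Brech and Todor\v cevi\'c \cite{BT,Brech} proved that it can for Asplund spaces. Our argument covers all spaces with a sequentially compact dual ball. For arbitrary Banach spaces it gives $\varepsilon$-semi-biorthogonal sequences for every $\varepsilon>0$. We get exact systems in arbitrary spaces only under an additional cardinal inequality (Theorem \ref{general}), so Problem 16 itself is not fully resolved here.

The construction combines two known ideas. As in \cite{Kosz}, the space is obtained by splitting $\omega_1$ points of the Cantor set, with later coordinates allowed to separate earlier pairs. The pairs to be separated are selected as in Todor\v cevi\'c's S-space construction from an unbounded family \cite[Chapter 2]{Tpart}. This weak form of guessing is enough because only three configurations of split pairs have to be realized, and two of them come from the lexicographic order.

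\section{Background}\label{background}

We identify $C(K)^*$ with the space of signed Radon measures on $K$. The next notions are from \cite{DJ}.

\begin{Definition}
A semi-biorthogonal sequence or a biorthogonal system in $C(K)$ is \emph{nice} if each of its functionals has the form $\delta_u-\delta_v$ with $u,v\in K$. The pairs of points occurring in a nice biorthogonal system form a \emph{bidiscrete system} in $K$.
\end{Definition}

For example, the pairs of twin points of the split interval form a bidiscrete system. By Tietze's theorem, a bidiscrete system in a closed subspace of $K$ is also one in $K$.

\begin{Fact}\label{HSHL}
Let $K$ be compact.
\begin{enumerate}
\item[(1)] If $K$ is not HL, then $C(K)$ has an uncountable nice semi-biorthogonal sequence (essentially \cite{Lazar}).
\item[(2)] If $K$ is not HS, then $K$ has an uncountable bidiscrete system (\cite{TMM}, \cite{DJ}).
\end{enumerate}
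\end{Fact}

To see that the sequence in (1) can be taken nice, let $H\subseteq K$ be closed and not $G_\delta$, and fix $p\in H$. Recursively choose $y_\alpha\notin H$ with $f_\beta(y_\alpha)=0$ for all $\beta<\alpha$, and a continuous $f_\alpha:K\to[0,1]$ which is $0$ on $H$ and $1$ at $y_\alpha$. Then use the functionals $\delta_{y_\alpha}-\delta_p$.

\begin{Fact}[see {\cite[II.5]{Kunen}}]\label{coherent}
There are injections $e_\beta:\beta\to\omega$ $(\beta<\omega_1)$ such that $\{e_\beta\rest\delta:\delta\le\beta<\omega_1\}$ is countable for every $\delta<\omega_1$.
\end{Fact}

\begin{Definition}
Let $\II$ be an ideal of countable subsets of a set $S$, containing all finite subsets. It is a \emph{P-ideal} if for any $A_k\in\II$ $(k<\omega)$ there is $A\in\II$ with every $A_k\setminus A$ finite. PID states that for each P-ideal one of the following holds:
\begin{itemize}
\item some uncountable subset of $S$ has all its countable subsets in $\II$;
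\item $S$ is a countable union of sets having no infinite subset in $\II$.
\end{itemize}
\end{Definition}

PID follows from the Proper Forcing Axiom and, relative to large cardinals, is consistent with $CH$ \cite{TPID}. So it does not decide whether $\bb=\omega_1$.

Two more cardinals appear at the end of \S\ref{bidiscrete}. About the splitting number $\mathfrak s$ we need only that compact spaces of weight less than $\mathfrak s$ are sequentially compact \cite{vD}. The least number of closed Lebesgue null sets covering $[0,1]$ is denoted by $\covE$. It is at least as large as the covering numbers for measure and for category.

\section{The $\bb=\omega_1$ construction}\label{construction}

\begin{Theorem}\label{main}
If $\bb=\omega_1$, in particular if $CH$ holds, then there is a compact space $K\subseteq2^{\omega_1}$ such that:
\begin{itemize}
\item $K$ is non-metrizable and has an at most 2-to-1 continuous map onto the Cantor set,
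\item $K$ is both HS and HL,
\item all Radon measures on $K$ are separable,
\item no point of $K$ is isolated,
\item $K$ is not a Rosenthal compactum,
\item $C(K)$ has no uncountable semi-biorthogonal sequence, so it is a Rolewicz space.
\end{itemize}
In fact, for every triangular sequence $\langle(f_\xi,\mu_\xi):\xi<\omega_1\rangle$ in $C(K)\times C(K)^*$, the number $-1$ is in the closure of $\{\mu_\xi(f_\eta):\xi<\eta\}$.
\end{Theorem}

Thus $C(K)$ has no uncountable $\varepsilon$-semi-biorthogonal sequence with $\varepsilon<1$. The constant $1$ is best possible. For $\varepsilon>1$, the Hahn--Banach theorem gives in any nonseparable space a triangular sequence with $\|\varphi_\alpha\|=1$ and $\|x_\alpha\|\le\varepsilon$.

We first list four requirements on $K$ and deduce the theorem from them in ZFC. Then we use $\bb=\omega_1$ to meet them.

\subsection{The requirements}

Let $\CC=\mathcal P(\omega)$, with the topology of $2^\omega$. The space $K$ will be a closed subset of $\CC\times\{-1,1\}^{\omega_1}$, which is a copy of $2^{\omega_1}$. Write $\pi:K\to\CC$ and $z_\alpha:K\to\{-1,1\}$ for the coordinate maps. Together with $K$ we shall have distinct points $a_\alpha\in\CC$ $(\alpha<\omega_1)$. The letter $\sigma$ ranges over $\{-1,1\}$.

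\begin{description}
\item[R1.] The fibre $\pi^{-1}(a_\alpha)$ consists of two points $p_\alpha^{-1},p_\alpha^{1}$. They satisfy $z_\alpha(p_\alpha^\sigma)=\sigma$, and $z_\gamma(p_\alpha^{-1})=z_\gamma(p_\alpha^{1})$ for $\gamma<\alpha$. The fibre over any other point of $\CC$ is a singleton.
\item[R2.] No point of $K$ is isolated.
\end{description}

A \emph{block sequence} is a family $\langle F_\xi:\xi\in I\rangle$ of subsets of $\omega_1$ of a fixed finite size $n\ge1$, where $I\subseteq\omega_1$ is uncountable and $\max F_\xi<\min F_\eta$ for $\xi<\eta$. Enumerate $F_\xi$ increasingly as $\alpha(\xi,i)$ $(i<n)$. We abbreviate $a_{\alpha(\xi,i)}$, $z_{\alpha(\xi,i)}$ and $p^\sigma_{\alpha(\xi,i)}$ to $a_{\xi,i}$, $z_{\xi,i}$ and $p^\sigma_{\xi,i}$. The remaining requirements are imposed on every block sequence.

\begin{description}
\item[R3.] For each $\tau\in\{-1,1\}$ there are $\xi<\eta$ in $I$ such that $z_{\xi,i}(p^\sigma_{\eta,i})=\tau$ for all $i<n$ and both $\sigma$.
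\item[R4.] There are $\xi<\eta$ in $I$ such that $z_{\eta,i}(p^\sigma_{\xi,i})=-\sigma$ for all $i<n$ and both $\sigma$.
\end{description}

Call a function \emph{simple} if it is continuous and takes finitely many values, all rational. Simple functions are dense in $C(K)$.

\begin{Claim}\label{simple}
Assume {\bf R1}. Let $g\in C(K)$ be simple, and let $D(g)$ be the set of $x\in\CC$ such that $g$ is not constant on $\pi^{-1}(x)$.
\begin{enumerate}
\item[(1)] $D(g)$ is a countable compact subset of $\{a_\alpha:\alpha<\omega_1\}$.
\item[(2)] If $W\supseteq D(g)$ is clopen, there is a simple function $g'$ on $\CC\setminus W$ with $g=g'\circ\pi$ outside $\pi^{-1}(W)$.
\item[(3)] Each $a_\alpha$ has a clopen neighbourhood $V$ such that $g(p)=g(p_\alpha^{z_\alpha(p)})$ for all $p\in\pi^{-1}(V)$.
\end{enumerate}
\end{Claim}

\begin{proof}
For each value $r$ of $g$ the set $C_r=\pi(g^{-1}(r))$ is compact, and $D(g)=\bigcup_{r\ne s}(C_r\cap C_s)$. Since $g$ depends on finitely many coordinates, {\bf R1} gives $a_\alpha\notin D(g)$ for all large $\alpha$. This proves (1). The sets $C_r\setminus W$ form a finite closed partition of $\CC\setminus W$, which proves (2). Finally, the set of $p\in K$ at which the equality in (3) fails is clopen and misses $\pi^{-1}(a_\alpha)$. Take $V$ disjoint from its projection.
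\end{proof}

The next lemma is the main point of this part of the proof.

\begin{Lemma}\label{minusone}
Assume {\bf R1}, {\bf R3} and {\bf R4}. If $\langle(f_\xi,\mu_\xi):\xi<\omega_1\rangle$ is triangular, then $-1$ is in the closure of $\{\mu_\xi(f_\eta):\xi<\eta\}$.
\end{Lemma}

\begin{proof}
Passing to an uncountable subsequence, fix $M\ge1$ with $\|\mu_\xi\|\le M$ and $\|f_\xi\|\le M-1$ for all $\xi$. Let $0<\theta<1$, and choose simple functions $g_\xi$ with $\|f_\xi-g_\xi\|<\theta$. Then $\|g_\xi\|\le M$.

As $D(g_\xi)$ is countable, there is a finite $E_\xi\subseteq\omega_1$ with $\xi\in E_\xi$ such that the preimage of $D(g_\xi)\setminus\{a_\alpha:\alpha\in E_\xi\}$ has $|\mu_\xi|$-measure less than $\theta$. As $D(g_\xi)$ is the intersection of a decreasing sequence of clopen sets, there is then a clopen $W_\xi\supseteq D(g_\xi)$ with
\begin{equation}\label{small}
|\mu_\xi|\bigl(\pi^{-1}(W_\xi\setminus\{a_\alpha:\alpha\in E_\xi\})\bigr)<\theta.
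\end{equation}
By the $\Delta$-system lemma, there is an uncountable $I$ such that the sets $E_\xi$ $(\xi\in I)$ form a $\Delta$-system with root $R$, and the sets $F_\xi=E_\xi\setminus R$ form a block sequence, say of $n$-element sets.

There are only countably many clopen subsets of $\CC$, and countably many simple functions on each. So by Claim \ref{simple} we may shrink $I$ to make the following independent of $\xi\in I$:
\begin{itemize}
\item the set $W=W_\xi$ and the restriction of $g_\xi$ to $K\setminus\pi^{-1}(W)$,
\item the values $g_\xi(p_\alpha^\sigma)$ for $\alpha\in R$,
\item the values $u_i^\sigma=g_\xi(p_{\xi,i}^\sigma)$ for $i<n$,
\item clopen sets $V_i\ni a_{\xi,i}$ $(i<n)$ such that
\begin{equation}\label{local}
g_\xi(p)=u_i^{z_{\xi,i}(p)}\quad\text{whenever }\pi(p)\in V_i.
\end{equation}
\end{itemize}

Let $c_{\xi,i}^\sigma=\mu_\xi(\{p_{\xi,i}^\sigma\})$, and let $\nu_\xi$ be the restriction of $\mu_\xi$ to the complement of these $2n$ points. For $\xi,\eta\in I$, the function $g_\eta-g_\xi$ vanishes outside $\pi^{-1}(W)$ and on the fibres over the $a_\alpha$ with $\alpha\in R$. Hence \eqref{small} gives
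\begin{equation}\label{remainder}
|\nu_\xi(g_\eta)-\nu_\xi(g_\xi)|\le2M\theta.
\end{equation}

There are four maps $h:\{-1,1\}\to\{-1,1\}$, namely $\id$, $-\id$ and the constant maps $h_1,h_{-1}$. For each of them put
\[
L_\xi(h)=\nu_\xi(g_\xi)+\sum_{i<n}\sum_\sigma c_{\xi,i}^\sigma\,u_i^{h(\sigma)}.
\]
Since $u_i^\sigma+u_i^{-\sigma}=u_i^1+u_i^{-1}$, we have
\begin{equation}\label{identity}
L_\xi(\id)+L_\xi(-\id)=L_\xi(h_1)+L_\xi(h_{-1}).
\end{equation}
Shrink $I$ once more, so that each of the four numbers $L_\xi(h)$ varies by at most $\theta$ over $\xi\in I$. Fix $\zeta\in I$.

Suppose that $\xi,\eta\in I$, in either order or equal, satisfy $z_{\eta,i}(p^\sigma_{\xi,i})=h(\sigma)$ for all $i$ and $\sigma$. Since $a_{\xi,i}\in V_i$, formula \eqref{local} for $g_\eta$ gives $g_\eta(p^\sigma_{\xi,i})=u_i^{h(\sigma)}$. With \eqref{remainder} this yields $|\mu_\xi(g_\eta)-L_\xi(h)|\le2M\theta$, and therefore
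\begin{equation}\label{estimate}
|\mu_\xi(f_\eta)-L_\zeta(h)|\le4M\theta.
\end{equation}

Taking equal indices, we see that $|L_\zeta(\id)-1|\le4M\theta$. By {\bf R3}, each constant map is realized by a pair in which the measure has the larger index. By triangularity, $|L_\zeta(h_{\pm1})|\le4M\theta$. So \eqref{identity} gives $|L_\zeta(-\id)+1|\le12M\theta$. Finally, {\bf R4} provides $\xi<\eta$ for which \eqref{estimate} holds with $h=-\id$. For this pair
\[
|\mu_\xi(f_\eta)+1|\le16M\theta.
\]
As $M$ does not depend on $\theta$, the lemma follows.
\end{proof}

\begin{Claim}\label{rest}
A space satisfying {\bf R1}--{\bf R4} has all the properties stated in Theorem \ref{main}.
\end{Claim}

\begin{proof}
Lemma \ref{minusone} excludes uncountable semi-biorthogonal sequences, so $K$ is HS and HL by Fact \ref{HSHL}. By Claim \ref{simple}(1), countably many simple functions cannot separate the points of $K$, so $K$ is not metrizable. The map $\pi$ is onto and at most 2-to-1, and {\bf R2} takes care of isolated points.

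Claim \ref{simple}(1), applied to characteristic functions, also shows that
\begin{equation}\label{clopen}
\pi^{-1}(\pi(G))\setminus G\ \text{ is countable for every clopen }G\subseteq K.
\end{equation}
The clopen sets are dense in the measure algebra of any Radon measure on $K$. By \eqref{clopen}, that algebra is generated by the preimages of the clopen subsets of $\CC$ together with the singletons of positive measure. So it is separable.

By \cite{TRos}, a separable non-metrizable Rosenthal compactum without uncountable discrete subspaces contains a copy of the split interval. Our $K$ is HS, and it contains no such copy because it has no uncountable bidiscrete system. So it is not a Rosenthal compactum.
\end{proof}

\subsection{Meeting the requirements}

For infinite $a\subseteq\omega$ let $a(0)<a(1)<\cdots$ be its elements. Using $\bb=\omega_1$, fix infinite sets $a_\alpha$ $(\alpha<\omega_1)$ of even numbers whose enumerations form a strictly increasing unbounded sequence under eventual dominance. Every uncountable subfamily is cofinal, and hence also unbounded. Fix functions $e_\beta$ as in Fact \ref{coherent}. Let $\Fin\subseteq\CC$ be the family of finite sets.

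For $\beta<\omega_1$ and $m<\omega$ define
\begin{align*}
r_\beta(m)&=\min\{k\in a_\beta:k>m\},\\
A_\beta(m)&=\{x\in\CC\setminus\{a_\beta\}:\min(x\mathbin{\triangle}a_\beta)=m\},\\
H_\beta(m)&=\{\alpha<\beta:a_\alpha\in A_\beta(m)\text{ and }e_\beta(\alpha)\le r_\beta(m)\}.
\end{align*}
The sets $A_\beta(m)$ $(m<\omega)$ are clopen in $\CC$ and partition $\CC\setminus\{a_\beta\}$. Each $H_\beta(m)$ is finite. For $\alpha\in H_\beta(m)$ choose pairwise disjoint clopen sets $U_{\beta,\alpha}$ with $a_\alpha\in U_{\beta,\alpha}\subseteq A_\beta(m)$. Since $a_\alpha$ is infinite, we can take them so small that
\begin{equation}\label{large}
|x|>r_\beta(m)\quad\text{for all }x\in U_{\beta,\alpha}.
\end{equation}

Let $K$ consist of all $(x,z)\in\CC\times\{-1,1\}^{\omega_1}$ such that, for all $\beta$ and $m$ with $x\in A_\beta(m)$,
\begin{equation}\label{rule}
z(\beta)=\begin{cases}
-z(\alpha)&\text{if }\alpha\in H_\beta(m)\text{ and }x\in U_{\beta,\alpha},\\
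1&\text{if there is no such $\alpha$ and }m\in a_\beta,\\
-1&\text{if there is no such $\alpha$ and }m\notin a_\beta.
\end{cases}
\end{equation}
For fixed $\beta$ and $m$ this is a clopen condition, so $K$ is compact. Given $x$, the rule determines $z(\beta)$ from $z\rest\beta$ unless $x=a_\beta$, in which case both values are allowed. This gives {\bf R1}.

For $t\in\Fin$ let $\hat t$ be the only point of $K$ over $t$.

\begin{Observation}\label{finite}
Let $t\in\Fin$ and $\beta<\omega_1$.
\begin{enumerate}
\item[(1)] If $t$ is an initial segment of $a_\beta$, then $z_\beta(\hat t)=1$.
\item[(2)] If $t\in A_\beta(m)$, $m\notin a_\beta$ and $|t|\le r_\beta(m)$, then $z_\beta(\hat t)=-1$.
\end{enumerate}
\end{Observation}

\begin{proof}
In (1) we have $t\in A_\beta(m)$ for $m=\min(a_\beta\setminus t)$, and $|t|\le m<r_\beta(m)$. So in both parts \eqref{large} excludes the first case of \eqref{rule}.
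\end{proof}

It follows that, as $m$ runs through the odd numbers, the points over $a_\beta\cap m$ converge to $p_\beta^1$ and the points over $(a_\beta\cap m)\cup\{m\}$ converge to $p_\beta^{-1}$. A point which is alone in its fibre is not isolated either, because $\pi$ is a closed surjection and $\CC$ has no isolated points. This gives {\bf R2}.

Now fix a block sequence $\langle F_\xi:\xi\in I\rangle$ of $n$-element sets, and put $\bar a_\xi=(a_{\xi,i})_{i<n}\in\CC^n$. For uncountable $J\subseteq I$, let $P_J$ be the set of points of $\CC^n$ each of whose neighbourhoods contains $\bar a_\xi$ for uncountably many $\xi\in J$. This set is closed, and it contains $\bar a_\xi$ for all but countably many $\xi\in J$. Unboundedness is used only through the following standard argument (compare \cite{Tpart}).

\begin{Claim}\label{dense}
$P_J\cap\Fin^n$ is dense in $P_J$.
\end{Claim}

\begin{proof}
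Let $O$ be a clopen set meeting $P_J$. There are $k_0$ and an uncountable $J'\subseteq J$ such that for $\xi\in J'$ we have $\bar a_\xi\in O\cap P_J$, and $a_{\xi,0}(k)\le a_{\xi,i}(k)$ for all $i<n$ and $k\ge k_0$. The family $\{a_{\xi,0}:\xi\in J'\}$ is unbounded, so there are $k\ge k_0$ and $\xi_j\in J'$ $(j<\omega)$ with $a_{\xi_j,0}(k)\to\infty$. We may assume that $\bar a_{\xi_j}$ converges. The limit lies in $O\cap P_J$, and each of its coordinates has at most $k$ elements.
\end{proof}

Given $\bar t\in P_J\cap\Fin^n$, fix $N_0$ with $t_i\subseteq N_0$ for all $i<n$, and let
\[
O(\bar t)=\{\bar x\in\CC^n: x_i\cap N_0=t_i\text{ and }x_i\ne t_i\text{ for all }i<n\}.
\]
This is an open set. It contains $\bar a_\xi$ for uncountably many $\xi\in J$, so it meets $P_J$.

\begin{Observation}\label{gap}
Let $\bar t\in P_J\cap\Fin^n$, $\bar x\in O(\bar t)$ and $m_i=\min(x_i\setminus t_i)$. For every $N<\omega$ there is $\xi\in J$ such that for all $i<n$,
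\[
x_i\in A_{\alpha(\xi,i)}(m_i),\qquad m_i\notin a_{\xi,i},\qquad r_{\alpha(\xi,i)}(m_i)\ge N.
\]
\end{Observation}

\begin{proof}
We may assume that $N>m_i$ for all $i$. As $\bar t\in P_J$, there is $\xi\in J$ with $a_{\xi,i}\cap N=t_i$ for all $i$. This $\xi$ is as required, since $m_i\ge N_0$.
\end{proof}

\begin{Claim}
Requirement {\bf R3} holds.
\end{Claim}

\begin{proof}
It suffices to find $\xi\in I$ and $\bar s\in P_I\cap\Fin^n$ with $z_{\xi,i}(\hat s_i)=\tau$ for all $i<n$. Indeed, $\pi$ is closed and $\hat s_i$ is alone in its fibre, so $s_i$ then has a neighbourhood $V_i$ with $z_{\xi,i}=\tau$ on $\pi^{-1}(V_i)$. As $\bar s\in P_I$, there is $\eta>\xi$ in $I$ with $\bar a_\eta\in\prod_{i<n}V_i$, and $\xi,\eta$ witness {\bf R3}.

By Claim \ref{dense}, fix $\bar t\in P_I\cap\Fin^n$. For $\tau=1$, take $\bar s=\bar t$ and any $\xi\in I$ with $\bar a_\xi\in O(\bar t)$, and apply Observation \ref{finite}(1). For $\tau=-1$, use Claim \ref{dense} again to choose $\bar s\in O(\bar t)\cap P_I\cap\Fin^n$. Obtain $\xi$ from Observation \ref{gap} with $\bar x=\bar s$ and $N=\max_i|s_i|$, and apply Observation \ref{finite}(2).
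\end{proof}

\begin{Claim}
Requirement {\bf R4} holds.
\end{Claim}

\begin{proof}
Choose a countable $I_0\subseteq I$ such that $\{\bar a_\xi:\xi\in I_0\}$ is dense in $\{\bar a_\xi:\xi\in I\}$, and $\delta<\omega_1$ with $F_\xi\subseteq\delta$ for all $\xi\in I_0$. By Fact \ref{coherent}, there are an uncountable $J\subseteq I$ and functions $e^i:\delta\to\omega$ such that $\min F_\eta\ge\delta$ and $e_{\alpha(\eta,i)}\rest\delta=e^i$ for all $\eta\in J$ and $i<n$.

Take $\bar t\in P_J\cap\Fin^n$. By the choice of $I_0$, the open set $O(\bar t)$ contains $\bar a_\xi$ for some $\xi\in I_0$. Apply Observation \ref{gap} with $\bar x=\bar a_\xi$ and $N=\max_ie^i(\alpha(\xi,i))$. It gives $\eta\in J$, necessarily larger than $\xi$, such that
\[
\alpha(\xi,i)\in H_{\alpha(\eta,i)}(m_i)\quad\text{for all }i<n.
\]
Since $a_{\xi,i}\in U_{\alpha(\eta,i),\alpha(\xi,i)}$, the first case of \eqref{rule} gives $z_{\eta,i}(p^\sigma_{\xi,i})=-z_{\xi,i}(p^\sigma_{\xi,i})=-\sigma$.
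\end{proof}

In view of Claim \ref{rest}, Theorem \ref{main} is proved. \qed

\medskip

Recall that a Banach space is \emph{Asplund} if its separable subspaces have separable duals.

\begin{Corollary}\label{Asplund}
If $\bb=\omega_1$, then there is a Rolewicz space which is Asplund.
\end{Corollary}

\begin{proof}
Let $X=C(K)/\{g\circ\pi:g\in C(\CC)\}$. Semi-biorthogonal sequences lift from quotients, so $X$ has no uncountable one.

The dual $X^*$ consists of the measures $\mu$ whose image under $\pi$ is zero. Such a $\mu$ gives each fibre total mass $0$, so its atomic part is an absolutely convergent combination of the measures $d_\alpha=\delta_{p^1_\alpha}-\delta_{p^{-1}_\alpha}$. The continuous part of $\mu$ then also has zero image. By \eqref{clopen} it vanishes on clopen sets, so it is zero. Hence $X^*$ is the norm-closed span of the $d_\alpha$. By Claim \ref{simple}(1), a separable subspace of $X$ is annihilated by all but countably many $d_\alpha$. So it is a proper subspace and has a separable dual.
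\end{proof}

\section{Bidiscrete systems under PID}\label{bidiscrete}

Our aim in this section is Theorem \ref{equivalence}. We begin with a criterion for the existence of biorthogonal systems. The use of PID to obtain summable families of functionals comes from \cite{TMM}; see also \cite{BT}.

\begin{Lemma}\label{PID}
Assume PID and $\bb>\omega_1$. Let $X$ be a Banach space of density $\omega_1$ and let $S\subseteq X^*\setminus\{0\}$. Then either $X$ has an uncountable biorthogonal system with functionals in $S$, or $S$ is a countable union of sets containing no weak$^*$ null sequence.
\end{Lemma}

\begin{proof}
Fix a dense $D\subseteq X$ of size $\omega_1$. Let $\II$ be the ideal of countable $A\subseteq S$ such that $\sum_{\varphi\in A}|\varphi(x)|<\infty$ for all $x\in D$.

Suppose that $A_k\in\II$ for $k<\omega$, and enumerate each $A_k$. For $x\in D$ choose $h_x(k)$ so that the sum of $|\varphi(x)|$ over $A_k$, with the first $h_x(k)$ terms omitted, is at most $2^{-k}$. Let $h$ eventually dominate every $h_x$. Removing the first $h(k)$ elements from each $A_k$ and taking the union, we get a member of $\II$. So $\II$ is a P-ideal.

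Similarly, suppose that $\langle\psi_j:j<\omega\rangle$ is a weak$^*$ null sequence in $S$. For $x\in D$ choose $h_x(k)$ with $|\psi_j(x)|\le2^{-k}$ for $j\ge h_x(k)$. If $h$ is strictly increasing and eventually dominates every $h_x$, then $\{\psi_{h(k)}:k<\omega\}\in\II$. This set is infinite because $0\notin S$. Thus the second alternative of PID gives the second alternative of the lemma.

In the remaining case there are distinct $\varphi_\alpha\in S$ $(\alpha<\omega_1)$ with $\sum_\alpha|\varphi_\alpha(x)|<\infty$ for all $x\in D$. Choose a scalar multiple $y_\alpha$ of an element of $D$ with $\varphi_\alpha(y_\alpha)=1$, and a finite set $E_\alpha\not\ni\alpha$ with
\[
\sum\{|\varphi_\gamma(y_\alpha)|:\gamma\notin E_\alpha\cup\{\alpha\}\}\le1/2.
\]
By the free set lemma for finite set mappings, there is an uncountable $\Gamma$ such that $E_\alpha\cap\Gamma=\emptyset$ for $\alpha\in\Gamma$. We may assume that $\{y_\alpha:\alpha\in\Gamma\}$ is bounded. Let $w_\alpha$ be the unit vectors of $\ell_1(\Gamma)$, and define bounded operators $J:\ell_1(\Gamma)\to X$ and $T:\ell_1(\Gamma)\to\ell_1(\Gamma)$ by
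\[
Jw_\alpha=y_\alpha,\qquad Tw_\alpha=(\varphi_\gamma(y_\alpha))_{\gamma\in\Gamma}.
\]
Then $\varphi_\gamma(Jw)=(Tw)(\gamma)$ for all $w$. Also $\|T-\id\|\le1/2$, so $T$ is invertible. Hence $\{(JT^{-1}w_\alpha,\varphi_\alpha):\alpha\in\Gamma\}$ is biorthogonal.
\end{proof}

To exclude the second alternative we need a sequential variant of Chaber's theorem that countably compact spaces with a $G_\delta$ diagonal are compact (see \cite[\S2]{Gr}). We write $\Delta_Z$ for the diagonal of $Z^2$.

\begin{Lemma}\label{Chaber}
Let $Y$ be compact and sequentially compact. If $Y^2\setminus\Delta_Y$ is a countable union of sequentially closed subsets of $Y^2$, then $Y$ is metrizable.
\end{Lemma}

\begin{proof}
Put $Z=Y^2$. We show that every sequentially closed subset of $Z$ is closed. Then $\Delta_Y$ is a $G_\delta$, and $Y$ is metrizable by \v Sne\u\i der's theorem \cite[\S2]{Gr}.

The space $Z$ is sequentially compact. Applying the hypothesis in each of the two coordinates, we can write $Z^2\setminus\Delta_Z=\bigcup_{n<\omega}R_n$ with each $R_n$ sequentially closed in $Z^2$.

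Suppose that $A\subseteq Z$ is sequentially closed and $p\in\overline A\setminus A$. The traces on $A$ of the closed neighbourhoods of $p$ have the finite intersection property and empty intersection. Extend them to a maximal family $\FF$ of sequentially closed sets with the finite intersection property. By maximality, $\FF$ is closed under finite intersections and contains each sequentially closed set that meets all its members. By sequential compactness, countably many members of $\FF$ always have a common point. Hence $\FF$ is closed under countable intersections.

For $x\in Z$, the sections $R_n[x]=\{y:(x,y)\in R_n\}$ are sequentially closed and cover $Z\setminus\{x\}$, and some member of $\FF$ omits $x$. So they cannot each be disjoint from a member of $\FF$. Fix $n(x)$ with $R_{n(x)}[x]\in\FF$. Now choose recursively
\[
x_\beta\in\bigcap_{\alpha<\beta}R_{n(x_\alpha)}[x_\alpha]\qquad(\beta<\omega_1).
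\]
There are $n$ and $\alpha_0<\alpha_1<\cdots$ such that $n(x_{\alpha_k})=n$ for all $k$ and $x_{\alpha_k}$ converges, say to $x$. The pairs $(x_{\alpha_k},x_{\alpha_{k+1}})$ lie in $R_n$ and converge to $(x,x)\notin R_n$, a contradiction.
\end{proof}

\begin{Theorem}\label{sequential}
Assume PID and $\bb>\omega_1$. Let $X$ be a Banach space, and let $Y\subseteq X^*$ be compact, sequentially compact and non-metrizable. Then $X$ has an uncountable biorthogonal system whose functionals have the form $u-v$ with $u,v\in Y$. In particular, every non-metrizable space which is compact and sequentially compact has an uncountable bidiscrete system.
\end{Theorem}

\begin{proof}
No countable subset of $X$ separates the points of $Y$. So we can choose $x_\alpha\in X$ $(\alpha<\omega_1)$ such that $x_\alpha$ separates two points of $Y$ which agree on all $x_\beta$ with $\beta<\alpha$. Let $X_0$ be the closed span of the $x_\alpha$, and let $Y_0$ be the image of $Y$ under restriction to $X_0$. It is compact and sequentially compact. It is not metrizable, since no countable subset of $X_0$ separates its points. It suffices to treat $X_0$ and $Y_0$, so assume that $X$ has density $\omega_1$. Then $Y$ has weight $\omega_1$.

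Suppose that the conclusion fails. By Lemma \ref{PID} for $S=(Y-Y)\setminus\{0\}$, we have $Y^2\setminus\Delta_Y=\bigcup_nS_n$, where no sequence in $S_n$ converges to a point of $\Delta_Y$. Let $T_n\supseteq S_n$ be the set of limits of convergent sequences from $S_n$. Then $Y^2\setminus\Delta_Y=\bigcup_nT_n$.

Each $T_n$ is sequentially closed. Indeed, let $y_k\to y$, where $y_k=\lim_jy_{k,j}$ and $y_{k,j}\in S_n$. For each $U$ in a base of at most $\omega_1$ open neighbourhoods of $y$, choose $h_U\in\omega^\omega$ so that $y_{k,j}\in U$ whenever $y_k\in U$ and $j\ge h_U(k)$. If $h$ eventually dominates every $h_U$, then $y_{k,h(k)}\to y$, so $y\in T_n$. Now Lemma \ref{Chaber} makes $Y$ metrizable, a contradiction.

For the last assertion, let $Y$ be the set of Dirac measures in $C(K)^*$.
\end{proof}

When sequential compactness fails we use the following.

\begin{Observation}\label{cluster}
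If the dual ball of $X$ is not sequentially compact, then it has a non-empty compact subset $L$ such that for every $p\in L$ and every countable $E\subseteq X$ there is $q\in L\setminus\{p\}$ with $q\rest E=p\rest E$.
\end{Observation}

\begin{proof}
Let $L$ be the set of cluster points of a sequence in the ball with no convergent subsequence. Given $p$ and $E$, some subsequence converges to $p$ pointwise on $E$. It does not converge to $p$ in the ball, so it has a cluster point $q\ne p$.
\end{proof}

\begin{Claim}\label{epsilon}
If the dual ball of $X$ is not sequentially compact, then $X$ has an uncountable $\varepsilon$-semi-biorthogonal sequence for every $\varepsilon>0$.
\end{Claim}

\begin{proof}
Let $L$ be as above, and let $p$ be an extreme point of its closed convex hull $Q$. By Milman's theorem, $p\in L$. Given $x_\beta$ $(\beta<\alpha)$, choose $q_\alpha\in L\setminus\{p\}$ agreeing with $p$ on these vectors, and put $\varphi_\alpha=q_\alpha-p$. As $p$ is extreme, $p-\varepsilon\varphi_\alpha\notin Q$. By the separation theorem there is $x_\alpha\in X$ with
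\[
(q-p)(x_\alpha)>-\varepsilon\varphi_\alpha(x_\alpha)\quad\text{for all }q\in Q.
\]
Taking $q=p$ shows that $\varphi_\alpha(x_\alpha)>0$, so we may rescale to get $\varphi_\alpha(x_\alpha)=1$. Taking $q=q_\beta$ then gives $\varphi_\beta(x_\alpha)>-\varepsilon$ for $\beta<\alpha$.
\end{proof}

We can now show that the hypothesis of Theorem \ref{main} is the exact one under PID.

\begin{Theorem}\label{equivalence}
Under PID the following are equivalent:
\begin{enumerate}
\item[(1)] $\bb>\omega_1$;
\item[(2)] every nonseparable $C(K)$ has a support set;
\item[(3)] every nonseparable $C(K)$ has an uncountable nice semi-biorthogonal sequence;
\item[(4)] every non-metrizable space which is compact and sequentially compact has an uncountable bidiscrete system;
\item[(5)] every nonseparable Banach space with a sequentially compact dual ball has an uncountable biorthogonal system;
\item[(6)] every nonseparable Asplund space has a support set;
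\item[(7)] every nonseparable Banach space has an uncountable $\varepsilon$-semi-biorthogonal sequence for every $\varepsilon>0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{sequential}, (1) implies (4) and (5). A compact HL space is first countable, hence sequentially compact. So (4) implies (3) by Fact \ref{HSHL}(1). Next, (3) implies (2) by \cite{BV}, and (2) implies (1) by Theorem \ref{main}.

Asplund spaces have sequentially compact dual balls \cite[Chapter XIII]{Di}, so (5) implies (6), and (6) implies (1) by Corollary \ref{Asplund}. Finally, (5) implies (7) by Claim \ref{epsilon}, and (7) implies (1) by the last assertion of Theorem \ref{main}.
\end{proof}

Either of two further cardinal inequalities allows $\varepsilon=0$ in (7). Both of them, as well as $\bb>\omega_1$, follow from $MA_{\omega_1}$, so the next theorem includes the result of \cite{TMM} quoted in \S\ref{intro}. The averaging of extensions of a measure in its proof is a known device; see \cite{BN,KP}.

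\begin{Theorem}\label{general}
Assume PID, and suppose that $\mathfrak s>\omega_1$ or $\covE>\omega_1$. Then the following are equivalent:
\begin{enumerate}
\item[(1)] $\bb>\omega_1$;
\item[(2)] every nonseparable Banach space has an uncountable biorthogonal system;
\item[(3)] there is no Rolewicz space.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \cite{BV} and Theorem \ref{main}, we need only derive (2) from (1). By the Hahn--Banach theorem it suffices to consider a nonseparable $X$ with a dense subset $D$ of size $\omega_1$. If its dual ball is sequentially compact, as it is when $\mathfrak s>\omega_1$, then Theorem \ref{sequential} applies. So assume that $\covE>\omega_1$ and that $L$ is as in Observation \ref{cluster}.

Note first that a compact metric space with a Borel probability measure is not covered by $\omega_1$ closed null sets. Indeed, the measure is the image of Lebesgue measure on $[0,1]$ under a map with countably many discontinuities: lift it to the ternary Cantor set and use the quantile function. Under such a map, the preimage of a closed null set has null closure.

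We construct a continuous increasing sequence of countable sets $E_\alpha\subseteq D$ $(\alpha<\omega_1)$, starting with $E_0=\emptyset$, and Borel probability measures $\mu_\alpha$ on the compact metrizable spaces $L_\alpha=\{q\rest E_\alpha:q\in L\}$. The measures will be compatible with the restriction maps. At limit stages take the inverse limit.

Given $\mu_\alpha$, for $x\in D$ and $y\in L_\alpha$ let $l_x(y)$ and $u_x(y)$ be the minimum and the maximum of $\{q(x):q\in L,\ q\rest E_\alpha=y\}$. The function $l_x$ is lower semicontinuous and $u_x$ is upper semicontinuous. By the choice of $L$, the closed sets $\{u_x-l_x\ge1/k\}$, for $x\in D$ and $k\ge1$, cover $L_\alpha$. One of them, say with $x=x_\alpha$, has positive measure. Put $E_{\alpha+1}=E_\alpha\cup\{x_\alpha\}$, and let $\mu_{\alpha+1}$ be the average of the images of $\mu_\alpha$ under the Borel maps $y\mapsto(y,l_{x_\alpha}(y))$ and $y\mapsto(y,u_{x_\alpha}(y))$.

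By compactness, some Radon probability measure $\mu$ on $L$ projects to every $\mu_\alpha$. Define
\[
h_\alpha(q)=q(x_\alpha)-\tfrac12(l_{x_\alpha}+u_{x_\alpha})(q\rest E_\alpha).
\]
This is a bounded Borel function of $q\rest E_{\alpha+1}$. In $L_2(\mu)$ it is non-zero and orthogonal to all bounded Borel functions of $q\rest E_\alpha$. In particular the $h_\alpha$ are pairwise orthogonal. The functionals
\[
\varphi_\alpha(x)=\|h_\alpha\|_2^{-1}\int q(x)h_\alpha(q)\,d\mu(q)
\]
satisfy $\varphi_\alpha(x_\alpha)>0$ and $\varphi_\alpha(x_\beta)=0$ for $\beta<\alpha$, so they are non-zero and distinct. By Bessel's inequality, every one-to-one $\omega$-sequence of them is weak$^*$ null. So the second alternative of Lemma \ref{PID} fails for $S=\{\varphi_\alpha:\alpha<\omega_1\}$, and $X$ has an uncountable biorthogonal system.
\end{proof}

The following questions are left open.

\begin{Question}
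(1) Do PID and $\bb>\omega_1$ exclude all Rolewicz spaces? A counterexample would require $\mathfrak s=\covE=\omega_1$. It could not be of the form $C(K)$ or have a sequentially compact dual ball.

\noindent(2) Can sequential compactness be omitted from Theorem \ref{equivalence}(4)?
\end{Question}

\end{document}
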